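\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\PN}{\mathrm P_{N,\lambda}^{a,b}}
\newcommand{\Pl}{\mathrm P_\lambda}
\newcommand{\T}{\mathsf T}
\newcommand{\Tb}{\bar{\mathsf T}}
\newcommand{\sP}{\mathsf P}
\newcommand{\sk}{\mathsf k}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\mathsf{Cov}}

\title{Sharp Critical Behaviour of Area-Tilted Random Walks\\ with Finite Variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an aperiodic integer-valued random walk with zero mean and finite variance, kept non-negative and weighted by $\exp\{-\lambda\sum_jV(X_j)\}$, where $V$ is convex and satisfies a doubling condition. Hryniv and Velenik showed that, as $\lambda\to0$, its height is of order $H$ and its correlations decay on the scale $H^2$, where $\lambda H^2V(H)=1$. We obtain sharp versions of their results under the same hypotheses. The rescaled path converges to a Ferrari--Spohn diffusion, which was known for steps with exponential moments. We identify the correlation length exactly, bound covariances with the optimal prefactor $H^2$, and prove relaxation from boundary conditions of any height.

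We also find the constant in the exponent of the tail of the height, together with a necessary and sufficient moment condition for this universal tail to hold in a given zone. For $V(x)=x$, the tail $\exp\{-(\frac{4\sqrt2}{3\sigma}+o(1))T^{3/2}\}$ at height $TH$ holds throughout $1\ll T\ll H^2$ if and only if the steps have an exponential moment. For $V(x)=x$ and log-concave, stretched exponential or polynomial steps, we determine the logarithmic asymptotics at all heights $x\gg H$.
\end{abstract}

\section{Introduction}

This paper concerns a one-dimensional random walk which stays above a hard wall and is pressed against it by a weak external field. Let $\xi$ be an integer-valued random variable with law $p(\cdot)$. Our standing assumptions are that
\[
\bE\xi=0,\qquad \sigma^2=\bE\xi^2<\infty,
\]
and that the walk is aperiodic: its $n$-step probabilities $p^n(-1)$, $p^n(0)$, $p^n(1)$ are positive for all large $n$. Let $V:\R_+\to\R_+$ be continuous, convex and strictly increasing, with
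\[
V(0)=0,\qquad \limsup_{x\to\infty}V(2x)/V(x)<\infty .
\]
Write $W=\lambda V$ for $\lambda>0$. On trajectories in $\Z_+=\{0,1,\dots\}$ with $X_0=a$ and $X_N=b$ we consider the distribution
\[
\PN(\mathbb X)=\bigl(Z_{N,\lambda}^{a,b}\bigr)^{-1}\exp\Bigl\{-\sum_{i=1}^{N-1}W(X_i)\Bigr\}\prod_{i=0}^{N-1}p(X_{i+1}-X_i),
\]
whenever the normalization $Z_{N,\lambda}^{a,b}$ is positive. For small $\lambda$, the path far from both endpoints converges as $N\to\infty$ to a stationary Markov chain (see Section~\ref{sec:inv}). We denote its law by $\Pl$ and its one-point distribution by $\pi_\lambda$.

The vertical scale $H=H(\lambda)$ and the rescaled potential are given by
\[
H^2W(H)=1,\qquad q_\lambda(r)=H^2W(rH).
\]
The functions $q_\lambda$ are convex and locally bounded uniformly in small $\lambda$. Hence every sequence $\lambda\to0$ has a subsequence along which $q_\lambda$ converges locally uniformly to some $q$, and $q(r)\ge r$ for $r\ge1$. If $V(x)=x^\kappa$, then $q_\lambda(r)=r^\kappa$ for all $\lambda$. The operator
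\[
\mathsf L=-\frac{\sigma^2}2\frac{d^2}{dr^2}+q(r)
\]
on $L^2(\R_+)$, with Dirichlet condition at $0$, has simple eigenvalues $\zeta_0<\zeta_1<\dots$ and orthonormal eigenfunctions $\varphi_0>0,\varphi_1,\dots$. The \emph{Ferrari--Spohn diffusion} \cite{FS} is the stationary diffusion with generator $\frac{\sigma^2}2\partial_r^2+\sigma^2(\varphi_0'/\varphi_0)\partial_r$ and invariant density $\varphi_0^2$. For $V(x)=x$ we have $H=\lambda^{-1/3}$ and $\zeta_j=(\sigma^2/2)^{1/3}a_{j+1}$, where $-a_1>-a_2>\dots$ are the zeros of the Airy function.

\bigskip
The model describes critical prewetting in two dimensions: $X_i$ is the thickness of a film of unstable phase along a wall, and $\lambda$ measures the distance to phase coexistence. An exactly solvable case was treated by Abraham and Smith \cite{AS}. Under the above hypotheses, Hryniv and Velenik \cite{HV} proved that the mean height is of order $H$. They also obtained tail estimates of the form $e^{-cT^{3/2}}$ at height $TH$ for $\lambda\le\lambda_0(T)$, the covariance bound $CH^{5/2}e^{-c|i-j|/H^2}$, and the relaxation bound $CH^2e^{-cN/H^2}$.

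The sharper results known to us all require exponential moments. Under that assumption Ioffe, Shlosman and Velenik \cite{ISV} proved convergence to the Ferrari--Spohn diffusion for $a,b=O(H)$; see \cite{IVW} for ordered walks and \cite{GG,IOSV} for the Ising model. For log-concave steps and a linear potential with $\lambda\asymp1/N$, Hegde, Kim and Serio \cite{HKS} allow $a,b\le N^{1-\eps}$ and prove the upper bound $e^{-cT^{3/2}}$ for $T\le H^{2-\eps}$; they treat a growing number of ordered walks. For a walk above a concave obstacle, which reduces to a time-dependent linear potential, Ott and Velenik \cite{OV} obtain two-sided tail bounds for $T\le H^{1/2-\eps}$ and a covariance bound with prefactor $H^2$. These works do not identify the constants in the exponents of the tail and covariance bounds. For Brownian line ensembles, sharp tails and decay of correlations are studied in \cite{CG,GW}.

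We work with the transfer operator and its ground state, as in \cite{ISV}, but prove convergence in operator norm, for which a second moment suffices. The tails come from a maximum principle. The exponents involved are distances in the sense of Agmon, which were studied for symmetric difference operators by Klein and Rosenberger \cite{KR}. The truncation of large jumps goes back to Fuk and Nagaev \cite{FN}, and Theorem~\ref{thm:zone} is modelled on Linnik's zones of normal convergence \cite{IL}. For a fixed potential, the one-jump decay of ground states appears in \cite{CKS}, and estimates like \eqref{eq:ratio} are known as progressive intrinsic ultracontractivity \cite{KS,CKSS}. Here we need such estimates uniformly as $\lambda\to0$, and for \eqref{eq:ratio} we assume no regularity of $p$.

\subsection{Main results}

We begin with the limit law of the height and of the whole path.

\begin{theorem}\label{thm:inv}
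Let $\lambda\to0$ with $q_\lambda\to q$, let $a,b=O(H)$, and let $\min(i,N-i)/H^2\to\infty$. Under $\PN$, the linearly interpolated process $t\mapsto H^{-1}X_{i+tH^2}$ converges weakly, in the locally uniform topology, to the Ferrari--Spohn diffusion. Moreover,
\[
\sup_{x\in\Z_+}\bigl|H\,\PN(X_i=x)-\varphi_0(x/H)^2\bigr|\to0 .
\]
\end{theorem}

The theorem also holds for the more general potentials of \cite{ISV}; see Remark~\ref{rem:gen}. For the linear potential, its proof gives the exact form of the area estimates in \cite[Theorem~1.1]{HV}.

\begin{corollary}\label{cor:area}
Let $V(x)=x$, $a,b=O(H)$, $\lambda\to0$ and $N/H^2\to\infty$. For $u\ge2\zeta_0/3$,
\[
-\frac{H^2}N\log\PN\Bigl(\sum_{i=1}^{N-1}X_i\ge uHN\Bigr)\to u-\zeta_0+\frac{4\zeta_0^3}{27u^2}.
\]
For $0<u\le2\zeta_0/3$ the same holds for the event $\{\sum_iX_i\le uHN\}$.
\end{corollary}

We turn to heights $x\gg H$. The results are stated for $\pi_\lambda$, and Theorem~\ref{thm:relax} transfers them to finite $N$. Put
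\[
\theta(y)=\frac{\sqrt{2W(y)}}\sigma,\qquad A(x)=\int_0^x\theta(y)\,dy .
\]
The function $A$ depends on $p$ only through $\sigma$. The next theorem says exactly how far it governs the tail.

\begin{theorem}\label{thm:zone}
Let $\gamma:\R_+\to\R_+$ be concave, increasing and unbounded, with $\gamma(0)=0$. Suppose that
\begin{equation}\label{eq:mom}
\bE\bigl[\xi^2e^{c\gamma(|\xi|)}\bigr]<\infty\quad\text{for some }c>0 .
\end{equation}
Then, whenever $\lambda\to0$, $x/H\to\infty$ and $A(x)=o(\gamma(x))$,
\begin{equation}\label{eq:univ}
-\log\pi_\lambda([x,\infty))\sim2A(x),\qquad-\log\bigl(H\pi_\lambda(x)\bigr)\sim2A(x).
\end{equation}
Conversely, let $\liminf_{z\to\infty}\gamma(z)/\log z>0$. If one of the relations \eqref{eq:univ} holds along all such sequences, then \eqref{eq:mom} holds.
\end{theorem}

\begin{remark}
Every law with finite variance satisfies \eqref{eq:mom} for some $\gamma$. For $V(x)=x^\kappa$,
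\[
2A(TH)=\frac{4\sqrt2}{(\kappa+2)\sigma}\,T^{1+\kappa/2}.
\]
Thus the exponent $3/2$ is exact only for $\kappa=1$, and the lower bound in \cite[Theorem~1.2]{HV} does not extend to $\kappa>1$. For $\kappa=1$, the law \eqref{eq:univ} holds
\begin{itemize}
\item for all $1\ll T\ll(\log H)^{2/3}$ if and only if $\bE|\xi|^{2+c}<\infty$ for some $c>0$;
\item for all $1\ll T\ll H^{2\beta/(3-2\beta)}$, where $0<\beta\le1$, if and only if $\bE e^{c|\xi|^\beta}<\infty$ for some $c>0$.
\end{itemize}
\end{remark}

Outside the universal zone the two tails of $p$ contribute separately. For each sign $\pm$ we consider three types of tail, and attach to each an exponent $D_\pm$.
\begin{itemize}
\item[(E)] $\bE e^{\pm c\xi}<\infty$ for some $c>0$. Put
\[
\Theta_\pm(w)=\sup\{s\ge0:\bE e^{\pm s\xi}\le e^w\},\qquad D_\pm(x)=\int_0^x\Theta_\pm(W(y))\,dy .
\]
\item[(S)] $-\log p(\pm z)\sim g(z)$ as $z\to\infty$, where $g$ is continuous, concave and increasing, $g(0)=0$, and $\log z\ll g(z)\ll z$. Put
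\[
D_\pm(x)=\min_{0\le y\le x}\{A(y)+g(x-y)\}.
\]
\item[(P)] $p(\pm z)=z^{-1-\alpha+o(1)}$ as $z\to\infty$, with $\alpha>2$. Put
\[
D_\pm(x)=\min\Bigl\{A(x),\ \log\frac{x^{1+\alpha}(W(x)\wedge1)}H\Bigr\}.
\]
\end{itemize}
A tail is called log-concave if $z\mapsto-\log p(\pm z)\in(0,\infty]$ is convex for large $z$. This includes the case of bounded support.

\begin{theorem}\label{thm:beyond}
Let each tail of $p$ be of type (E), (S) or (P), and let $\lambda\to0$ and $x/H\to\infty$. For a tail of type (E), assume either that $W(x)=O(1)$, or that this tail is log-concave and $W(x)=o(x)$. Then
\[
-\log\bigl(H\pi_\lambda(x)\bigr)\sim W(x)+D_+(x)+D_-(x).
\]
\end{theorem}

If $V(x)=x$, then $W(x)=o(x)$ always holds. In that case, for log-concave, stretched exponential and polynomial tails, there is no upper restriction on $x$. We do not have a formula outside the universal zone for irregular heavy tails, and we do not compute subexponential prefactors.

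The next result identifies the correlation length.

\begin{theorem}\label{thm:cov}
There are positive constants $C,c,\lambda_0$ and, for $\lambda\le\lambda_0$, numbers $\ell=\ell(\lambda)\asymp H^2$ and $\varkappa=\varkappa(\lambda)\asymp1$ with the following properties. Under $\mathrm P_{N,\lambda}^{0,0}$, for all $N$, $i$ and $j$,
\begin{equation}\label{eq:cov}
|\Cov(X_i,X_j)|\le CH^2e^{-|i-j|/\ell}.
\end{equation}
Under $\Pl$, uniformly in $n\ge H^2$,
\begin{equation}\label{eq:cov2}
\Cov(X_0,X_n)=H^2e^{-n/\ell}\bigl(\varkappa+O(e^{-cn/H^2})\bigr).
\end{equation}
If $q_\lambda\to q$, then $H^2/\ell\to\zeta_1-\zeta_0$ and $\varkappa\to\bigl(\int_0^\infty r\varphi_0\varphi_1\,dr\bigr)^2>0$.
\end{theorem}

By \eqref{eq:cov2}, neither the prefactor nor the rate in \eqref{eq:cov} can be improved. Our last theorem shows that boundary conditions are forgotten at the same rate, after a delay of order
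\[
\Delta(x)=H^2+\int_H^{x\vee H}\max\{1,W(y)^{-1/2}\}\,dy .
\]

\begin{theorem}\label{thm:relax}
There are $C,\lambda_0>0$ such that, for $\lambda\le\lambda_0$, all $a,b\ge0$ and $0\le i\le j\le N$, the total variation distance between the laws of $(X_i,\dots,X_j)$ under $\PN$ and under $\Pl$ is at most
\[
Ce^{-(i-C\Delta(a))/\ell}+Ce^{-(N-j-C\Delta(b))/\ell}.
\]
Moreover, if $\min(i,N-i)\ge C(\Delta(a)+\Delta(b)+\Delta(x))$, then
\begin{equation}\label{eq:transfer}
\frac12\le\frac{\PN(X_i=y)}{\pi_\lambda(y)}\le2\quad(y\le x+H),\qquad\PN(X_i\ge x)\le C\pi_\lambda([x,\infty)).
\end{equation}
Under this condition, \eqref{eq:univ} and Theorem~\ref{thm:beyond} hold with the law of $X_i$ in place of $\pi_\lambda$.
\end{theorem}

For $V(x)=x$ we have $\Delta(a)\asymp H^2+\sqrt{a/\lambda}+a$. In particular, for $\lambda=1/N$ and $i=\lfloor N/2\rfloor$, the Ferrari--Spohn limit holds for all $a,b\le cN$. The order of $\Delta$ is optimal here (Remark~\ref{rem:opt}); we do not optimize the constant in front of it.

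\section{Proof of Theorem~\ref{thm:inv}}\label{sec:inv}

In all proofs we work along a sequence $\lambda\to0$ with $q_\lambda\to q$, and take $\lambda$ small enough. This entails no loss: if a bound claimed uniformly in small $\lambda$ were false, it would fail along a sequence, hence along a subsequence on which $q_\lambda$ converges. The constants $c,C>0$ do not depend on $\lambda$. They may depend on auxiliary parameters such as $\eps,\delta,K,M$. Convexity and doubling give, for $y\ge H/2$,
\begin{equation}\label{eq:W}
\begin{gathered}
W(2y)\le CW(y),\qquad W'(y)\le CW(y)/y,\qquad A(y)\asymp y\theta(y),\\
W(y)\ge y/H^3\quad\text{if }y\ge H .
\end{gathered}
\end{equation}
We write $S_n$ for the free walk, $\bP_x$ for its law when $S_0=x$, and $\tau=\min\{n\ge1:S_n<0\}$.

\subsection{A basic kernel estimate}

On $\Z_+$ define the kernel
\[
\T(x,y)=e^{-W(x)/2}\,p(y-x)\,e^{-W(y)/2},
\]
so that $Z_{N,\lambda}^{a,b}=e^{(W(a)+W(b))/2}\T^N(a,b)$. It is a contraction on $\ell^2(\Z_+)$. Its transpose $\T^*$ is the same kernel for the reversed walk, with steps $-\xi$. Thus every statement below has a starred counterpart, which we use without comment. With $h$ the harmonic function of Lemma~\ref{lem:rw}, put
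\[
\eta(x)=\min\{1,h(x)/H\},\qquad\omega(x)=\min\{(x+1)/H,\ H^2/x^2\},\qquad m=\lceil H^2\rceil .
\]
Then $\eta\asymp\eta^*\asymp\min\{1,(x+1)/H\}$ and $\omega\le C\eta$.

\begin{lemma}\label{lem:kernel}
For $n\ge H^2$ we have $\T^n1\le C\omega$ and $H\T^n(x,y)\le C\omega(x)\omega(y)$. For $n\in\{m,m+1\}$, the function $\sk_\lambda(r,s)=H\T^n(\lfloor rH\rfloor,\lfloor sH\rfloor)$ converges uniformly on $\R_+^2$ to the kernel $\sk$ of $e^{-\mathsf L}$, and
\begin{equation}\label{eq:schur}
\sup_r\int|\sk_\lambda-\sk|(r,s)\,ds+\sup_s\int|\sk_\lambda-\sk|(r,s)\,dr\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $k=\lfloor H^2/4\rfloor$. Lemma~\ref{lem:rw} gives $\T^k1(x)\le\bP_x(\tau>k)\le C(x+1)/H$. Distinguishing whether or not the walk stays above $x/2$, and using Kolmogorov's inequality, we also get
\begin{equation}\label{eq:high}
\T^k1(x)\le e^{-kW(x/2)}+4\sigma^2k/x^2 .
\end{equation}
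By \eqref{eq:W}, it follows that $\T^n1\le\T^k1\le C\omega$. The local limit theorem gives $\T^{n-2k}\le C/H$ entrywise. Hence
\[
\T^n(x,y)\le\T^k1(x)\cdot CH^{-1}\cdot(\T^*)^k1(y)\le CH^{-1}\omega(x)\omega(y).
\]

Let $x/H\to r>0$ and $y/H\to s>0$. Then $H\bP_x(S_n=y)$ converges to the Gaussian density, and the rescaled walk conditioned on $S_n=y$ converges to a Brownian bridge from $r$ to $s$ \cite{Li}. Both facts require only aperiodicity and finite variance. The functional $\exp\{-\int_0^1q(B_t)\,dt\}1_{\{\min B\ge0\}}$ is bounded and almost surely continuous for this bridge. By the Feynman--Kac formula, $H\T^n(x,y)\to\sk(r,s)$. Thus the convergence is uniform on compact subsets of $(0,\infty)^2$. Outside large such sets, both kernels are small by the bound just proved.

For large $r$, both $\int\sk_\lambda(r,s)\,ds$ and $\int\sk(r,s)\,ds$ are small, since $\T^n1\le C\omega$. For bounded $r$, the contribution of large $s$ is uniformly small by Chebyshev's inequality. Together with uniform convergence, this proves \eqref{eq:schur}.
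\end{proof}

\subsection{The top of the spectrum}

\begin{lemma}\label{lem:spec}
There are numbers $1\ge\mu_0>\mu_1>0$ and real functions $\phi_j,\phi_j^*$, $j=0,1$, with $\T\phi_j=\mu_j\phi_j$, $\T^*\phi_j^*=\mu_j\phi_j^*$ and $\sum_x\phi_j(x)\phi_j^*(x)=H$, which have the following properties. Write $\phi=\phi_0$, $\phi^*=\phi_0^*$, $\Tb=\T/\mu_0$ and $\ell=1/\log(\mu_0/\mu_1)$.
\begin{itemize}
\item[(i)] $-H^2\log\mu_j\to\zeta_j$. The functions $\phi_j(\lfloor rH\rfloor)$ and $\phi_j^*(\lfloor rH\rfloor)$ converge to $\varphi_j(r)$ uniformly, and $|\phi_j|,|\phi_j^*|\le C\omega$.
\item[(ii)] For $n\ge H^2$, the kernel $R_n(x,y)=H\Tb^n(x,y)-\phi(x)\phi^*(y)$ satisfies
\[
R_n(x,y)=e^{-n/\ell}\Bigl[\phi_1(x)\phi_1^*(y)+O\bigl(e^{-cn/H^2}\omega(x)\omega(y)\bigr)\Bigr].
\]
In particular, $|R_n(x,y)|\le Ce^{-n/\ell}\omega(x)\omega(y)$.
\item[(iii)] $\phi>0$ on $\Z_+$, and for every $K$ we have $\phi\ge c\eta$ on $[0,KH]$.
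\end{itemize}
\end{lemma}

\begin{proof}
Identify $u\in\ell^2(\Z_+)$ with the step function $u(\lfloor rH\rfloor)\in L^2(\R_+)$, and let $\T$ vanish on the orthogonal complement of these functions. Then $\T^m$ and $\T^{m+1}$ are the integral operators with kernels $\sk_\lambda$. By \eqref{eq:schur} and Schur's test, both converge in norm to $e^{-\mathsf L}$.

Fix $\zeta\in(\zeta_1,\zeta_2)$. Draw small circles centred at $e^{-\zeta_0}$ and $e^{-\zeta_1}$, and the circle $|z|=e^{-\zeta}$. The resolvent of $\T^m$ converges in norm to that of $e^{-\mathsf L}$, uniformly on these circles and outside the discs they bound. The Riesz projections $\Pi_0,\Pi_1$ of $\T^m$ for the small circles are therefore real, have rank one, and converge to the orthogonal projections onto $\varphi_0,\varphi_1$. Integrating $z^k$ against the resolvent over the third circle, and using $\|\T\|\le1$, gives
\begin{equation}\label{eq:rest}
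\|\T^n(1-\Pi_0-\Pi_1)\|\le Ce^{-\zeta n/m},\qquad n\ge0 .
\end{equation}
Since $\T$ commutes with $\Pi_j$, we have $\T\Pi_j=\mu_j\Pi_j$ for a real number $\mu_j$. Both $\mu_j^m$ and $\mu_j^{m+1}$ tend to $e^{-\zeta_j}$. Hence $\mu_j>0$ and $-H^2\log\mu_j\to\zeta_j$.

Write $\Pi_j(x,y)=H^{-1}\phi_j(x)\phi_j^*(y)$, with $\phi_j,\phi_j^*\to\varphi_j$ in $L^2$. By Lemma~\ref{lem:kernel}, $\sup_r\|\sk_\lambda(r,\cdot)-\sk(r,\cdot)\|_2\to0$ and
\begin{equation}\label{eq:row}
\sum_y\T^m(x,y)^2\le\T^m1(x)\sup_y\T^m(x,y)\le C\omega(x)^2/H .
\end{equation}
The rest of (i) follows from $\phi_j=\mu_j^{-m}\T^m\phi_j$ and the Cauchy--Schwarz inequality.

For $n\ge2m$, insert $\T^{n-2m}(1-\Pi_0-\Pi_1)$ between two copies of $\T^m$. Then \eqref{eq:rest} and \eqref{eq:row} give (ii). For $H^2\le n<2m$ all terms in (ii) are $O(\omega(x)\omega(y))$, so (ii) holds as well.

Since $\Pi_0=\lim_n\Tb^n$ has non-negative entries, $\phi\ge0$. By (i), $\phi\ge c$ on $[H/K,KH]$ for every $K$. From any site the walk can reach $[H,2H]$ inside $\Z_+$, so $\phi>0$. For $x\le H$, restrict the paths in $\phi(x)\ge\T^m\phi(x)$ to the event in \eqref{eq:good}. These paths pay at most $mW(KH)\le C$ in potential, so $\phi(x)\ge c(x+1)/H$.
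\end{proof}

\subsection{The scaling limit}

Let $\Pl$ be the stationary chain with transition kernel $\Tb(x,y)\phi(y)/\phi(x)$ and invariant law $\pi_\lambda=\phi\phi^*/H$. Put
\[
\rho_n(x,y)=\frac{H\Tb^n(x,y)}{\phi(x)\phi^*(y)} .
\]
The law of $(X_i,\dots,X_j)$ under $\PN$ has density
\begin{equation}\label{eq:dens}
\rho_i(a,X_i)\,\rho_{N-j}(X_j,b)\big/\rho_N(a,b)
\end{equation}
with respect to $\Pl$. By Lemma~\ref{lem:spec}, $\rho_n(x,y)\to1$ as $n\to\infty$, so $\Pl$ is the infinite-volume limit announced in the introduction. More precisely,
\begin{equation}\label{eq:rhoK}
|\rho_n(x,y)-1|\le Ce^{-n/\ell},\qquad x,y\le KH,\quad n\ge H^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Fix $t>0$ and let $n=\lceil tH^2\rceil$. Let $F\ge0$ be a bounded continuous functional of the rescaled path on $[0,t]$. Its expectation under $\Pl$ equals
\[
\frac1H\sum_x\phi^*(x)\,\mu_0^{-n}\,\bE_x\Bigl[e^{-\sum_{k<n}(W(S_k)+W(S_{k+1}))/2}\,\phi(S_n)F;\ \tau>n\Bigr].
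\]
Let $B$ be a Brownian motion with variance $\sigma^2$. By Donsker's theorem, Lemma~\ref{lem:spec}(i) and Fatou's lemma, the lower limit of this expression is at least
\[
\int_0^\infty\varphi_0(r)\,e^{\zeta_0t}\,\bE_r\Bigl[e^{-\int_0^tq(B_s)\,ds}\varphi_0(B_t)F(B);\ \min_{[0,t]}B>0\Bigr]dr .
\]
This is the expectation of $F$ for the Ferrari--Spohn diffusion. Applying the same bound to $\|F\|_\infty-F$ proves weak convergence under $\Pl$. In particular, $X_0/H$ is tight under $\Pl$.

By \eqref{eq:rhoK}, the density \eqref{eq:dens} for a window of length $O(H^2)$ around $i$ tends to $1$ in $\Pl$-probability. By Scheff\'e's lemma it does so in $L^1$, which proves the first claim. Finally, $\omega(a)\le C\phi(a)$ and $\omega(b)\le C\phi^*(b)$, so Lemma~\ref{lem:spec}(ii) gives
\[
H\PN(X_i=x)=\frac{(\phi^*(x)+O(e^{-i/\ell}))(\phi(x)+O(e^{-(N-i)/\ell}))}{\rho_N(a,b)}
\]
uniformly in $x$. The second claim follows from Lemma~\ref{lem:spec}(i).
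\end{proof}

\begin{remark}\label{rem:gen}
As in \cite{ISV}, let $W=W_\lambda$ be any family of continuous increasing potentials with $W(0)=0$ and $H\to\infty$, such that $q_\lambda\to q$ locally uniformly and $q_\lambda\ge q_0$ for a non-decreasing $q_0$ tending to infinity. In view of \eqref{eq:high}, replace $H^2/x^2$ in the definition of $\omega$ by $H^2/x^2+e^{-q_0(x/2H)/5}$. The arguments above use this term only through its decay as $x/H\to\infty$. They therefore prove Theorem~\ref{thm:inv} in this setting too.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:area}]
Fix $\beta<1$. Apply \eqref{eq:rhoK} at $\lambda$ and at $(1-\beta)\lambda$. The factors $\phi(a)\phi^*(b)/H$ for the two parameters are comparable. Since $\lambda=H^{-3}$,
\[
\frac{H^2}N\log\mathrm E_{N,\lambda}^{a,b}\,e^{\beta H^{-3}\sum_iX_i}=\frac{H^2}N\log\frac{Z_{N,(1-\beta)\lambda}^{a,b}}{Z_{N,\lambda}^{a,b}}\to\zeta_0\bigl(1-(1-\beta)^{2/3}\bigr).
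\]
The limit is smooth and strictly convex, and its derivative takes every positive value. Its Legendre transform at $u>0$ is $u-\zeta_0+4\zeta_0^3/(27u^2)$. Chernoff's bound and the exponential change of measure of the G\"artner--Ellis theorem give the claim.
\end{proof}

\section{Proof of Theorems~\ref{thm:zone} and~\ref{thm:beyond}}

\subsection{A comparison principle}

Put $f=-\log\mu_0\in[0,C/H^2]$. Let $\psi=e^{-W/2}\phi$ on $\Z_+$ and $\psi=0$ on the negative integers, and write $\sP u(y)=\bE u(y+\xi)$. Then, on $\Z_+$,
\begin{equation}\label{eq:psi}
\sP\psi=e^{W-f}\psi,\qquad H\pi_\lambda=e^W\psi\psi^*=e^{2f-W}(\sP\psi)(\sP^*\psi^*).
\end{equation}
By Lemma~\ref{lem:spec}, $\psi\le C$, $\sum_y\psi(y)\le CH$, and $\psi\ge c\eta$ on $[0,KH]$. We shall see that $\psi$ is governed by the left tail of $p$; in the same way, $\psi^*$ is governed by the right tail. Below, $K$ is a large constant. By \eqref{eq:W}, $f\le\eps W(y)$ for $y\ge KH$ once $K$ is large in terms of $\eps$. We write $z_-=\max(-z,0)$.

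\begin{lemma}\label{lem:comp}
Let $u$ be a bounded function on $\Z$. If $\sP u\le e^{W-f}u$ on $(KH,\infty)$ and $\psi\le u$ on $(-\infty,KH]$, then $\psi\le u$ everywhere. The same is true with all three inequalities reversed.
\end{lemma}

\begin{proof}
Let $v=\psi-u$, or $v=u-\psi$ in the reversed case. Then $v\le0$ up to $KH$, and $v\le e^{f-W}\sP v$ above $KH$. Hence $\sup v_+\le e^{f-W(KH)}\sup v_+$, which forces $v_+=0$.
\end{proof}

Call a bounded function $u\ge0$ a \emph{supersolution} if it vanishes on the negative integers, is at least $c$ on $[0,KH]$, and satisfies $\sP u\le e^{W-f}u$ on $(KH,\infty)$. By the lemma, $\psi\le Cu$ for every supersolution. Formulas for supersolutions will be given on $\Z_+$ only.

\subsection{The upper bound}

\begin{lemma}\label{lem:upper}
Let $\gamma$ be as in Theorem~\ref{thm:zone}, with $\bE[\xi^2e^{c\gamma(\xi_-)}]<\infty$. Let $x/H\to\infty$, $L\ge H$ and $\theta(x)=o(\gamma(L)/L)$. Put $\bar A(y)=\int_0^y\theta(s\wedge x)\,ds$. For every $\eps\in(0,1)$ and small $\lambda$,
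\[
\max\{\psi(y),\sP\psi(y)\}\le C\bigl(e^{-(1-\eps)\bar A(y)}+H^2\bP(\xi<-L)\bigr),\qquad y\ge0 .
\]
\end{lemma}

\begin{proof}
Note that $\theta(x)\to0$. For $0\le s\le\theta(x)$ and $0\le z\le L$, concavity of $\gamma$ gives $sz\le c\gamma(z)$. We use
\begin{equation}\label{eq:exp}
e^t\le1+t+\tfrac12t^2e^{t_+}
\end{equation}
and $\bE[-\xi;\xi\ge-L]\le0$. By dominated convergence, uniformly in $s\le\theta(x)$,
\[
\bE[e^{-s\xi};\xi\ge-L]\le1+\tfrac12\sigma^2s^2(1+o(1)).
\]
Let $v=e^{-(1-\eps)\bar A}$ and $u_0=H^2\bP(\xi<-L)$. Since $\bar A$ is convex, $v(y+z)\le v(y)e^{-sz}$ with $s=(1-\eps)\theta(y\wedge x)$. Therefore, for all $y\ge0$,
\[
\sP(v+u_0)(y)\le e^{(1-\eps)W(y\wedge x)}v(y)+(1+H^{-2})u_0 .
\]
Thus $v+u_0$ is a supersolution, which bounds $\psi$. The same inequality then bounds $\sP\psi$, because $W(x)\to0$.
\end{proof}

\subsection{The lower bound}

Let $\Theta=\Theta_-$ if the left tail is of type (E). Otherwise let $\Theta(w)=\sqrt{2w}/\sigma$. In both cases $\Theta$ is concave and non-decreasing, $\Theta(w)\sim\sqrt{2w}/\sigma$ as $w\to0$, and
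\begin{equation}\label{eq:mgf}
\bE e^{-(1+\eps)\Theta(w)\xi}\ge e^{(1+\eps)w},\qquad w,\eps>0 .
\end{equation}
For type (E) this follows from convexity of $s\mapsto\log\bE e^{-s\xi}$. In the other case the left side is infinite. Put $B(x)=\int_0^x\Theta(W(y))\,dy$.

\begin{lemma}\label{lem:lower}
For any $\eps,M>0$ and small $\lambda$,
\[
\psi(x)\ge c\,e^{-(1+\eps)B(x)}\qquad\text{if }x\ge H\text{ and }W(x)\le M .
\]
If the left tail is of type (E) and log-concave, the condition $W(x)\le M$ may be replaced by $W(x)\le\delta x$, for some $\delta=\delta(\eps)>0$.
\end{lemma}

\begin{proof}
For given $y$ let $F(z)=(1+\eps)(B(y)-B(y+z))$. We claim that, for large $K$ and small $\lambda$ (and $\delta$),
\begin{equation}\label{eq:sub}
\bE\bigl[e^{F(\xi)};|\xi|\le y/2\bigr]\ge e^{W(y)},\qquad KH<y\le2x .
\end{equation}
If this were false, it would fail along a sequence with $\lambda\to0$, $y/H\to\infty$ and $W(y)\to w\in[0,\infty]$. Here $w=\infty$ can occur only in the log-concave case, and then $W(y)=o(y)$. Write $s=\Theta(W(y))$. From $\Theta'(t)\le\Theta(t)/t$ and \eqref{eq:W} we get $B''\le Cs/y$ on $[y/2,3y/2]$. Hence
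\begin{equation}\label{eq:taylor}
|F(z)+(1+\eps)sz|\le Csz^2/y,\qquad|z|\le y/2 .
\end{equation}

\emph{Case $w=0$.} Then $\sigma^2s^2/2\sim W(y)$, and $sy\to\infty$ by \eqref{eq:W}. Since $\xi$ is centred, \eqref{eq:taylor} gives $\bE[F;|\xi|\le y/2]=O(s/y)=o(s^2)$. Also $\bP(|\xi|>y/2)=O(y^{-2})=o(s^2)$. Now use $e^F\ge1+F+\frac12F^2e^{-|F|}$ and Fatou's lemma. The left side of \eqref{eq:sub} is at least $1+((1+\eps)^2-o(1))W(y)$, a contradiction.

\emph{Case $0<w<\infty$.} By \eqref{eq:taylor}, Fatou's lemma and \eqref{eq:mgf}, the lower limit of the left side is at least $e^{(1+\eps)w}$, a contradiction.

\emph{Case $w=\infty$.} Put $\eps'=\eps/4$, $G(z)=-\log p(-z)$ and $z_1=\lceil2W(y)/(\eps'\Theta(1))\rceil$, so that $z_1=o(y)$. Suppose first that
\begin{equation}\label{eq:G}
G(z)>(1+3\eps')sz-W(y)\qquad\text{for all }1\le z\le z_1 .
\end{equation}
Then $G(z_1)\ge(1+2\eps')sz_1+W(y)$. Since $W(y)\to\infty$ and $G$ is convex beyond a fixed point, $G(z)\ge(1+2\eps')sz$ for all $z\ge z_1$. Consequently
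\[
\bE e^{-(1+\eps')s\xi}\le1+e^{W(y)}\sum_{z\ge1}e^{-\eps'sz}\le Ce^{W(y)},
\]
which contradicts \eqref{eq:mgf}. So \eqref{eq:G} fails for some $z\le z_1$. For that $z$, \eqref{eq:taylor} gives $F(-z)\ge(1+3\eps')sz$, and hence $p(-z)e^{F(-z)}\ge e^{W(y)}$. This completes the proof of \eqref{eq:sub}.

Let $v=e^{-(1+\eps)B}$ and $u(y)=(v(y)-v(2x))_+1_{\{y\ge H\}}$. For $KH<y\le2x$, \eqref{eq:sub} gives
\[
\sP u(y)\ge e^{W(y)}v(y)-v(2x)\ge e^{W(y)}u(y).
\]
For $y>2x$ the inequality $\sP u\ge e^Wu$ is trivial. Since $\psi\ge c$ on $[H,KH]$, Lemma~\ref{lem:comp} gives $\psi\ge cu$. If $x>KH$, then $B(2x)\ge2B(x)$ and $B(x)\ge1$, so $u(x)\ge v(x)/2$. If $x\le KH$, the lemma follows from $\psi\ge c$.
\end{proof}

We record a rough consequence, valid at all heights.

\begin{corollary}\label{cor:rough}
Let $U(x)=\int_0^x\max\{\sqrt{W(y)},W(y)\}\,dy$. There is $C_0$ such that $\phi\ge c\,\eta\,e^{-C_0U}$ on $\Z_+$.
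\end{corollary}

\begin{proof}
We have $\phi\ge\psi$. Where $W\le1$, use Lemmas~\ref{lem:spec}(iii) and~\ref{lem:lower}. Where $W(y)>1$, fix $d\ge1$ with $p(-d)>0$ and iterate
\[
\psi(y)\ge e^{-W(y)}p(-d)\psi(y-d)\ge e^{-C(U(y)-U(y-d))}\psi(y-d).\qedhere
\]
\end{proof}

The second lower bound comes from a single large jump.

\begin{lemma}\label{lem:jump}
If $x\ge KH$ and $W(x)\le M$, then
\[
\psi(y)\ge\frac c{W(x)}\,\bP\bigl(x+\xi\in[3H,4H]\bigr),\qquad x\le y\le x+H .
\]
\end{lemma}

\begin{proof}
Let $n=\lceil1/W(x)\rceil\le H^2/K+1$, and let $\varsigma$ be the exit time from $[x-H,x+2H]$. By Kolmogorov's inequality, $\bP_y(\varsigma>n)\ge1/2$ for large $K$. Since $nW(x+2H)\le C$, optional stopping in \eqref{eq:psi} gives
\[
\psi(y)\ge c\,\bE_y[\psi(S_\varsigma);\varsigma\le n].
\]
From any point of $[x-H,x+2H]$, a step with $x+\xi\in[3H,4H]$ lands in $[2H,6H]$, where $\psi\ge c$. Sum over the $n$ possible times of this step.
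\end{proof}

\subsection{The universal zone}

\begin{proof}[Proof of Theorem~\ref{thm:zone}]
In the zone, $\theta(x)\asymp A(x)/x=o(\gamma(x)/x)$, so $W(x)\to0$. Hence $B(y)\sim A(x)$ for $y\in[x,x+H]$. Without any moment condition, Lemma~\ref{lem:lower} gives
\begin{equation}\label{eq:lowzone}
\psi(y),\ \psi^*(y)\ge e^{-(1+o(1))A(x)},\qquad x\le y\le x+H .
\end{equation}
By \eqref{eq:psi}, both $H\pi_\lambda(x)$ and $\pi_\lambda([x,x+H])$ are at least $e^{-(2+o(1))A(x)}$.

Assume \eqref{eq:mom}, and apply Lemma~\ref{lem:upper} with $L=x$ to both walks. Put $v=e^{-(1-\eps)\bar A}$ and
\[
u_0=H^2\bP(|\xi|>x)\le Ce^{-c\gamma(x)}\le e^{-3A(x)}.
\]
Treating the cases $v\ge u_0$ and $v<u_0$ separately, we get
\[
H\pi_\lambda=e^f\psi^*\,\sP\psi\le C(v^2+u_0\psi^*).
\]
This bounds $H\pi_\lambda(x)$ by $Ce^{-2(1-\eps)A(x)}$. Since $\sum_{y\ge x}v(y)^2\le Cv(x)^2/\theta(x)\le CHv(x)^2$ and $\sum\psi^*\le CH$, the same bound holds for $\pi_\lambda([x,\infty))$. This proves \eqref{eq:univ}.

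For the converse, suppose that \eqref{eq:mom} fails. If, for some $c>0$, we had $\bP(z\le|\xi|\le2z)\le z^{-2}e^{-c\gamma(z)}$ for all large $z$, then $\gamma(2z)\le2\gamma(z)$ would give
\[
\bE\bigl[\xi^2e^{c\gamma(|\xi|)/4}\bigr]\le C+4\sum_je^{-c\gamma(2^j)/2}<\infty .
\]
Therefore, after reversing the walk if necessary, there is a sequence $z\to\infty$ along which
\[
\bP(-2z\le\xi\le-z)\ge z^{-2}e^{-\beta},\qquad1\le\beta=o(\gamma(z)).
\]
Since $A$ is proportional to $\sqrt\lambda$, we can choose $\lambda$ so that $A(z)=\sqrt{\beta\gamma(z)}$. Then $W(z)\asymp A(z)^2/z^2\to0$, so $\lambda\to0$. Also $z/H\to\infty$ because $A(z)\to\infty$, and $z/H\le CA(z)$ by \eqref{eq:W}.

By the pigeonhole principle, some integer $x\in[z,3z]$ satisfies
\[
\bP(x+\xi\in[3H,4H])\ge c\,(H/z)\,z^{-2}e^{-\beta}.
\]
This $x$ lies in the zone, since $A(x)\asymp A(z)=o(\gamma(x))$. By Lemma~\ref{lem:jump},
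\[
\psi(y)\ge cA(z)^{-3}e^{-\beta}=e^{-o(A(x))},\qquad x\le y\le x+H .
\]
Combine this with \eqref{eq:lowzone} for $\psi^*$. Both $H\pi_\lambda(x)$ and $\pi_\lambda([x,\infty))$ are then at least $e^{-(1+o(1))A(x)}$, so both relations in \eqref{eq:univ} fail.
\end{proof}

\subsection{Beyond the universal zone}

We now prove Theorem~\ref{thm:beyond}. Write $D=D_-$; in all three cases $D(x)\to\infty$. By \eqref{eq:psi} and symmetry, it suffices to show that
\begin{equation}\label{eq:goal}
-\log\sP\psi(x)\sim D(x).
\end{equation}
Passing to a subsequence, we may assume that either $W(x)\to\infty$, or $W(x)=O(1)$. In the second case $\sP\psi(x)\asymp\psi(x)$.

\medskip\noindent\textbf{Type (E).}
Here $D=B$ is convex. Hence $u=e^{-(1-\eps)B}$ satisfies
\[
\sP u(y)\le u(y)\,\bE e^{-(1-\eps)\Theta(W(y))\xi}\le e^{(1-\eps)W(y)}u(y),
\]
so $u$ is a supersolution. Together with Lemma~\ref{lem:lower}, this gives $-\log\psi(x)\sim B(x)$. If $W(x)\to\infty$, then $B(x)\ge cx$ and $W(x)=o(x)$. Thus \eqref{eq:goal} holds in both cases.

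\medskip\noindent\textbf{Type (S).}
Here $B=A$. For the lower bound on $\sP\psi$, let $y_*$ attain the minimum defining $D(x)$.

Let $W(x)=O(1)$. If $y_*\ge x-2H$, then $A(x)\sim A(y_*)\le D(x)$, and Lemma~\ref{lem:lower} suffices. Otherwise take $y=\lceil y_*\vee H\rceil$. Then $x-y\ge H$ and $A(y)\le A(y_*)+C$, so Lemma~\ref{lem:lower} gives
\[
\sP\psi(x)\ge p(y-x)\psi(y)\ge c\,e^{-(1+\eps)(g(x-y)+A(y))}\ge c\,e^{-(1+\eps)D(x)} .
\]
Let $W(x)\to\infty$. Then $A(y_*)\le g(x)=o(x)$ forces $y_*=o(x)$, so $D(x)\sim g(x)$. In this case
\[
\sP\psi(x)\ge p(-x)\psi(0)\ge cp(-x)/H=e^{-(1+o(1))g(x)}.
\]

For the upper bound, note that $D$ is non-decreasing and that
\begin{equation}\label{eq:lip}
D(y)-D(y-z)\le\min\{\theta(y)z,\ g(z)\},\qquad0\le z\le y .
\end{equation}
Indeed, start from a minimizer for $y-z$. Shifting it up by $z$ gives the first bound. Keeping it and using subadditivity of $g$ gives the second. To obtain control of a second derivative, fix $\delta\in(0,1/2)$ and put
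\[
\tilde D(y)=\frac1\delta\int_{1-\delta}^1D(ty)\,dt,\qquad\text{so that}\qquad\tilde D'(y)=\frac1{\delta y^2}\int_{(1-\delta)y}^ytD'(t)\,dt .
\]
Then $\tilde D$ also satisfies \eqref{eq:lip}, and
\[
0\le\tilde D'(y)\le\min\Bigl\{\theta(y),\frac{g(y)}{\delta y}\Bigr\},\qquad|\tilde D''(y)|\le\frac{C\theta(y)}y .
\]

We claim that $u=e^{-(1-\eps)\tilde D}$ is a supersolution. By \eqref{eq:lip}, $\sP u\le C_1u$ with $C_1=\bE e^{(1-\eps)g(\xi_-)}<\infty$. This proves the required inequality where $W(y)\ge1+\log C_1$. It remains to check it along sequences with $\lambda\to0$, $y/H\to\infty$ and $W(y)=O(1)$.

Write $\theta=\theta(y)$ and $s=(1-\eps)\tilde D'(y)$. Then $s\le(1-\eps)\theta$ and $s\to0$. For all $z$ we have $u(y+z)\le u(y)e^{F(z)}$, where
\[
F(z)=\min\bigl\{-sz+C\theta z^2/y,\ \ \theta z_-,\ \ (1-\eps)g(z_-)\bigr\}.
\]
The last two entries come from \eqref{eq:lip} and monotonicity. The first comes from Taylor's formula if $|z|\le y/2$, and exceeds the second otherwise. Thus $\bE F(\xi)\le C\theta/y=o(\theta^2)$. Moreover $|F(z)|\le\theta|z|$, so $\theta^{-2}F^2e^{F_+}$ is dominated by $z^2e^{(1-\eps)g(z_-)}$, which is $p$-integrable. For fixed $z$, its upper limit is at most $(1-\eps)^2z^2$. By \eqref{eq:exp} and Fatou's lemma,
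\[
\sP u(y)/u(y)\le1+\bigl((1-\eps)^2+o(1)\bigr)W(y)\le e^{W(y)-f}.
\]
This proves the claim. Hence $\sP\psi\le C\sP u\le Cu$.

Finally, dilate a minimizer for $(1-\delta)x$ by the factor $1/(1-\delta)$. By \eqref{eq:W} and concavity of $g$,
\[
\tilde D(x)\ge D((1-\delta)x)\ge(1-C'\delta)D(x)-C',
\]
with $C'$ independent of $\delta$. Letting $\eps,\delta\to0$ proves \eqref{eq:goal}.

\medskip\noindent\textbf{Type (P).}
Put $J(x)=\log\bigl(x^{1+\alpha}(W(x)\wedge1)/H\bigr)$, so that $D=\min(A,J)$. Since $W(x)\ge H^{-2}$, we have $J(x)\ge(\alpha-2)\log x$. Errors $o(\log x)$ are therefore $o(J(x))$. Lemma~\ref{lem:jump}, or the bound $\sP\psi(x)\ge c\bP(x+\xi\in[3H,4H])$ if $W(x)\to\infty$, gives
\[
\sP\psi(x)\ge e^{-(1+o(1))J(x)}.
\]
Passing to a further subsequence, we are in one of two regimes.

Suppose first that $\log(x/H)=o(\log H)$. Then $W(x)=H^{-2+o(1)}$ and $J(x)\sim(\alpha-2)\log H$. Lemma~\ref{lem:lower} completes the lower bound. Define $x_1\le x$ by $A(x_1)=\min\{A(x),\alpha\log H\}$. Then $x_1/H\to\infty$, and $H\theta(x_1)\le CA(x_1)H/x_1=o(\log H)$. Apply Lemma~\ref{lem:upper} at the level $x_1$, with $L=H$ and $\gamma(z)=\log(1+z)$. It gives
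\[
\sP\psi(x)\le Ce^{-(1-\eps)A(x_1)}+H^{2-\alpha+o(1)},
\]
and \eqref{eq:goal} follows.

Suppose now that $x\ge H^{1+\delta}$ for some $\delta>0$. Then $x^2W(x)\ge(x/H)^3\ge x^{\delta'}$ for some $\delta'>0$. In particular $A(x)\gg J(x)$, so $D(x)=J(x)$, and only the upper bound remains. Put $\bar\psi(x)=\sup_{y\ge x}\psi(y)$ and $w=W(x/2)/2$. Let $\varsigma$ be the first time the walk is below $x/2$. For $y\ge x$, optional stopping gives $\psi(y)\le\bE_y[e^{-w\varsigma}\psi(S_\varsigma)]$. Kolmogorov's inequality gives $\bP_y(\varsigma\le n)\le4\sigma^2n/x^2$, and hence $\bE_ye^{-w\varsigma}\le4\sigma^2/(wx^2)$. If $S_\varsigma<x/4$, the last step was a downward jump longer than $x/4$. Summing over its time and its endpoint, we obtain
\[
\bar\psi(x)\le\frac{4\sigma^2}{wx^2}\,\bar\psi(x/4)+\frac1w\sup_{z\ge x/4}p(-z)\sum_y\psi(y)
\le Cx^{-\delta'}\bar\psi(x/4)+\frac{Hx^{-1-\alpha+o(1)}}{W(x)} .
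\]
The last term is at least $x^{-C}$, because $V$ grows at most polynomially. Iterating a fixed large number of times therefore gives $\bar\psi(x)\le Hx^{-1-\alpha+o(1)}/W(x)$. Finally,
\[
\sP\psi(x)\le\bar\psi(x/2)+CH\sup_{z\ge x/2}p(-z)\le e^{-(1+o(1))J(x)} .
\]
This proves \eqref{eq:goal}, and with it Theorem~\ref{thm:beyond}.\qed

\section{Refined asymptotics}

\subsection{Descent from a high level}

The function $\eta$ is the minimum of a harmonic function and a constant, so $\sP\eta\le\eta$ on $\Z_+$. Hence $\Tb\eta\le e^{f-W/2}\eta$. Use this for $n\le H^2$, and Lemma~\ref{lem:spec}(ii) with $\sum\omega\le CH$ for larger $n$. We get
\begin{equation}\label{eq:eta}
\Tb^n\eta\le C\eta,\qquad n\ge0 .
\end{equation}
The next lemma replaces $\eta$ on the right by the ground state, up to any prescribed height.

\begin{lemma}\label{lem:descent}
For all $x\ge0$ and $n\ge C\Delta(x)$,
\[
\Tb^n\eta\le C\bigl(\phi+e^{-C_0U(x)}\eta\bigr)\quad\text{on }\Z_+ .
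\]
In particular, $\Tb^n\eta(x)\le C\phi(x)$.
\end{lemma}

\begin{proof}
Fix a level $y\ge KH$ and put $w=W(y)$, so that $f\le w/4$. Above $y$ we have $\Tb\eta\le e^{-w/4}\eta$. Below $y$ we have $\Tb\eta\le e^f\eta$, and $\eta\le Ce^{C_0U(y)}\phi$ by Corollary~\ref{cor:rough}. Since $e^f-e^{-w/4}\le C(1-e^{-w/4})$, it follows that
\[
\Tb\eta\le e^{-w/4}\eta+C(1-e^{-w/4})e^{C_0U(y)}\phi\quad\text{on }\Z_+ .
\]
Iterating, and using $\Tb\phi=\phi$, we obtain
\begin{equation}\label{eq:level}
\Tb^k\eta\le e^{-kW(y)/4}\eta+Ce^{C_0U(y)}\phi,\qquad k\ge0 .
\end{equation}
For $j\ge0$ put
\[
y_j=2^jKH,\qquad\eps_j=e^{-C_0U(y_{j+1})-j-1},\qquad k_j=\bigl\lceil4\log(1/\eps_j)/W(y_j)\bigr\rceil .
\]
Apply \eqref{eq:level} successively with $(y,k)=(y_0,k_0),(y_1,k_1),\dots$. Stage $j\ge1$ adds at most $C\eps_{j-1}e^{C_0U(y_j)}=Ce^{-j}$ to the coefficient of $\phi$, and $U(y_0)\le C$. Hence, for every $j$,
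\[
\Tb^{k_0+\dots+k_j}\eta\le C\phi+\eps_j\eta .
\]
By \eqref{eq:W}, $j+1\le CU(y_{j+1})\le Cy_j\max\{\sqrt{W(y_j)},W(y_j)\}$. Therefore
\[
k_j\le Cy_j\max\{1,W(y_j)^{-1/2}\}\le C\bigl(\Delta(y_j)-\Delta(y_j/2)\bigr).
\]
For the first $j$ with $y_{j+1}\ge x$, this gives $k_0+\dots+k_j\le C\Delta(x)$. Larger $n$ are covered by \eqref{eq:eta}. The last claim follows from Corollary~\ref{cor:rough}.
\end{proof}

We have $R_{k+n+k'}=\Tb^kR_n\Tb^{k'}$. Combine Lemma~\ref{lem:spec}(ii) with Lemma~\ref{lem:descent}, applied on one or on both sides, and recall that $\omega\le C\eta$ and $\Delta\ge H^2$. For a suitable $C_1$ we obtain
\begin{align}
|R_n(x,y)|&\le C\phi(x)\omega(y)\,e^{-(n-C_1\Delta(x))/\ell},&&n\ge C_1\Delta(x),\label{eq:oneside}\\
|\rho_n(x,y)-1|&\le Ce^{-(n-C_1\Delta(x)-C_1\Delta(y))/\ell},&&n\ge C_1(\Delta(x)+\Delta(y)).\label{eq:ratio}
\end{align}

\subsection{Relaxation to equilibrium}

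\begin{proof}[Proof of Theorem~\ref{thm:relax}]
Put $\eps_1=e^{-(i-C_1\Delta(a))/\ell}$ and $\eps_2=e^{-(N-j-C_1\Delta(b))/\ell}$. We may assume that both are at most $1$. Define
\[
G_1(y)=H\Tb^i(a,y)/\phi(a),\qquad G_2(y)=H\Tb^{N-j}(y,b)/\phi^*(b).
\]
By \eqref{eq:oneside}, $|G_1-\phi^*|\le C\eps_1\omega$ and $|G_2-\phi|\le C\eps_2\omega$. The law of $(X_i,\dots,X_j)$ under $\PN$ is proportional to
\[
\nu(x_i,\dots,x_j)=H^{-1}G_1(x_i)\prod_{k=i}^{j-1}\Tb(x_k,x_{k+1})\,G_2(x_j).
\]
Replacing $G_1,G_2$ by $\phi^*,\phi$ gives the law under $\Pl$. By \eqref{eq:eta}, the $\ell^1$-distance between these two measures is at most
\[
C(\eps_1+\eps_2)H^{-1}\sum_y\omega(y)\,\Tb^{j-i}\omega(y)\le C(\eps_1+\eps_2).
\]
Normalizing $\nu$ at most doubles this distance. This proves the first claim.

The first part of \eqref{eq:transfer} follows from \eqref{eq:dens} and \eqref{eq:ratio}, since $\ell\le CH^2$ and $\Delta(x+H)\le2\Delta(x)$. For the second part take $j=i$, $x'=2(x+H)$ and $\eps=e^{-C_0U(x')}$. Note that $\Delta(x')\le4\Delta(x)$. By Corollary~\ref{cor:rough} and convexity of $U$,
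\[
\eps\le e^{-2C_0U(x+H)}\le C\pi_\lambda([x,x+H]).
\]
Apply \eqref{eq:oneside} to the first half of the $i$ steps, and Lemma~\ref{lem:descent} for the reversed walk, at the level $x'$, to the second half. This gives $G_1\le C(\phi^*+\eps)$. Similarly $G_2\le C(\phi+\eps)$. Since also $G_1,\phi\le C\omega$, we get $G_1G_2\le C(\phi\phi^*+\eps\omega)$. Summing $\PN(X_i=y)=G_1(y)G_2(y)/(H\rho_N(a,b))$ over $y\ge x$ proves \eqref{eq:transfer}.

The lower bound for $\pi_\lambda([x,\infty))$ in Theorem~\ref{thm:zone} used only the interval $[x,x+H]$. The last claim therefore follows from \eqref{eq:transfer}.
\end{proof}

\begin{remark}\label{rem:opt}
Let $V(x)=x$, let the steps be bounded, and let $a/H\to\infty$. For a small $\delta>0$, the chain $\Pl$ started at $a$ is still above $a/2$ at time $n=\lfloor\delta\Delta(a)\rfloor$, with probability tending to one. If $a\ge1/\lambda$, then $\Delta(a)\asymp a$ and this is deterministic. If $a\le1/\lambda$, then $a^2/n\ge cU(a)/\delta$ and $fn=o(U(a))$. By Hoeffding's inequality and Corollary~\ref{cor:rough}, the complementary probability is at most $C\exp\{fn-ca^2/n+C_0U(a)\}$, which tends to zero.
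\end{remark}

\subsection{Inverse correlation length}

\begin{proof}[Proof of Theorem~\ref{thm:cov}]
The limit of $H^2/\ell$ is given by Lemma~\ref{lem:spec}(i). Under $\Pl$,
\[
\Cov(X_0,X_n)=H^{-2}\sum_{x,y}x\phi^*(x)\,R_n(x,y)\,y\phi(y).
\]
Lemma~\ref{lem:spec}(ii) gives \eqref{eq:cov2} with
\[
\varkappa=H^{-4}\sum_xx\phi^*(x)\phi_1(x)\sum_yy\phi_1^*(y)\phi(y).
\]
By dominated convergence, $\varkappa\to(\int r\varphi_0\varphi_1\,dr)^2$. The function $\varphi_1$ changes sign exactly once, say at $r_1$. Hence $\int r\varphi_0\varphi_1\,dr=\int(r-r_1)\varphi_0\varphi_1\,dr\ne0$.

We prove \eqref{eq:cov} first for $N\ge KH^2$, with $K$ large. By \eqref{eq:rhoK} and Lemma~\ref{lem:spec}(iii),
\[
Z:=H\Tb^N(0,0)\ge cH^{-2}.
\]
Since $(1+y/H)^2\omega(y)\le C\eta(y)$, the bound \eqref{eq:eta} gives
\begin{equation}\label{eq:weight}
\sum_y\Tb^i(0,y)(1+y/H)^2\omega(y)\le C\eta(0)\le C/H,\qquad i\ge0 .
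\end{equation}
For $i\le N/2$ we have $H\Tb^{N-i}(y,0)\le C\omega(y)/H$. Thus \eqref{eq:weight} shows that the second moment of $X_i$ is at most $CH^2$. By time reversal the same holds for $i>N/2$. This proves \eqref{eq:cov} when $|i-j|<H^2$.

Let $n=j-i\ge H^2$, and put $u=\Tb^i(0,\cdot)$, $v=\Tb^{N-j}(\cdot,0)$ and $G=H\Tb^n$. Using an independent copy of the path, we write $2Z^2\Cov(X_i,X_j)$ as
\[
\sum_{x,x',y,y'}(x-x')(y-y')\,u(x)u(x')\,G(x,y)G(x',y')\,v(y)v(y').
\]
Substitute $G=\phi\otimes\phi^*+R_n$. The term without $R_n$ vanishes, by antisymmetry under $x\leftrightarrow x'$. The other terms of $G(x,y)G(x',y')$ are bounded by $Ce^{-n/\ell}\omega(x)\omega(x')\omega(y)\omega(y')$. By \eqref{eq:weight} and its starred version, the sum is at most $CH^2\cdot H^{-4}e^{-n/\ell}$ in absolute value. This proves \eqref{eq:cov}.

For $N<KH^2$ it suffices to bound the second moment of $X_i$ by $CN$. Choose $\lambda'>\lambda$ with $KH(\lambda')^2=N$. If $\lambda'\le\lambda_0$, the above lower bound on $Z$, taken at $\lambda'$, gives
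\[
Z_{N,\lambda}^{0,0}\ge Z_{N,\lambda'}^{0,0}\ge cN^{-3/2}.
\]
Otherwise $N$ is bounded, and $Z_{N,\lambda}^{0,0}\ge Z_{N,\lambda_0}^{0,0}\ge c$. For $i\le N/2$, drop the potential and use \eqref{eq:second}. The second moment of $X_i$ is at most
\[
CN^{3/2}\,\bE_0[S_i^2;\tau>i]\,\sup_y\bP_y(S_{N-i}=0,\tau>N-i)\le CN .
\]
Time reversal completes the proof.
\end{proof}

\appendix
\section{Estimates for the walk above the wall}

The following facts are of a standard kind. We include proofs to show that only the second moment is needed.

\begin{lemma}\label{lem:rw}
Let $h(x)=x-\bE_xS_\tau$ for $x\ge0$, and $h(x)=0$ for $x<0$. Then $\sP h=h$ on $\Z_+$. For $x\ge0$ and $n\ge1$,
\begin{gather}
x+1\le h(x)\le C(x+1),\qquad\bP_x(\tau>n)\le C(x+1)/\sqrt n,\notag\\
\bE_x[S_n^2;\tau>n]\le x^2+C(x+1)\sqrt n,\qquad\bP_x(S_n=0,\tau>n)\le C/n .\label{eq:second}
\end{gather}
There is $K$ such that, for all large $H$, $m=\lceil H^2\rceil$ and $0\le x\le H$,
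\begin{equation}\label{eq:good}
\bP_x\Bigl(\tau>m,\ \max_{k\le m}S_k\le KH,\ S_m\ge H/K\Bigr)\ge c\,\frac{x+1}H .
\end{equation}
\end{lemma}

\begin{proof}
For a centred walk with finite variance, the strict descending ladder height has a finite mean \cite[XVIII.5]{Fe}; its absolute value has mean $h(0)$. At most $x+1$ ladder steps are needed to pass below zero from $x$. Hence $x+1\le h(x)\le(x+1)h(0)$. The identity $\sP h=h$ follows by conditioning on the first step.

Both $(S_n-x)_+$ and $1_{\{\tau>n\}}$ are increasing functions of the steps. By Harris' inequality (this argument appears in \cite{DSW}) and the central limit theorem,
\[
h(x)=\bE_x[h(S_n);\tau>n]\ge\bE_x(S_n-x)_+\,\bP_x(\tau>n)\ge c\sqrt n\,\bP_x(\tau>n).
\]
Next,
\[
\bE_x[S_n^2;\tau>n]\le\bE_xS_{n\wedge\tau}^2=x^2+\sigma^2\sum_{k<n}\bP_x(\tau>k),
\]
which gives the first bound in \eqref{eq:second}. For the second, apply the local limit theorem to the first half of the path, and the survival bound for the reversed walk to the second half.

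The process $S_k1_{\{\tau>k\}}$ is a non-negative submartingale. Let $Y$ be its maximum over $k\le m$. For $x\le H$, Doob's inequality and \eqref{eq:second} give $\bE_xY^2\le C(x+1)H$. Hence
\begin{align*}
\bE_x[h(S_m);\tau>m,\ Y>KH]&\le C\,\bE_xY^2/(KH)\le C(x+1)/K,\\
\bE_x[h(S_m);\tau>m,\ S_m<H/K]&\le C(H/K)\,\bP_x(\tau>m)\le C(x+1)/K,
\end{align*}
with $C$ independent of $K$, provided $H\ge K$. For large $K$, the event in \eqref{eq:good} therefore contributes at least $(x+1)/2$ to $h(x)=\bE_x[h(S_m);\tau>m]$. On that event $h(S_m)\le CKH$, and \eqref{eq:good} follows.
\end{proof}

\end{document}
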